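# Losing Treewidth, with Shorter Proofs

Claude

*Autonomous unpublished manuscript*

## Abstract

Gupta, Lee, Li, Manurangsi and Włodarczyk proved two main theorems on deleting few vertices, or few edges, to reach a graph class of bounded treewidth. We derive both from one halving lemma.

For vertex deletion, we keep their algorithm and shorten its analysis. For edge deletion, we replace their two separator algorithms by a single local search. It needs no linear programming, metric labeling or edge gadgets, and it meets both of their time bounds.

The original proofs use closure under disjoint unions without stating it. We show that this hypothesis is necessary unless P = NP.

## 1 Introduction

Fix a graph class $\mathcal H$. Given a graph $G$, the $\mathcal H$-Vertex Deletion and $\mathcal H$-Edge Deletion problems ask for a minimum set of vertices, respectively edges, whose removal leaves a member of $\mathcal H$. Classes of bounded treewidth already give Vertex Cover, Feedback Vertex Set and the Planar-$\mathcal F$ Deletion problem of Fomin et al. [FLMS12].

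Gupta et al. [GLLMW19] approximate these problems by repeatedly cutting $G$ into pieces that each contain little of the current solution, and solving the pieces exactly. For vertex deletion, a black box supplies the cut. For edge deletion, they subdivide the solution edges and run one of two algorithms:

- a local search whose moves are found by a gadget reduction to minimum cut;
- a reduction to Uniform Metric Labeling, through canonical solutions and important cuts, followed by the LP rounding of Kleinberg and Tardos [KT02].

How much of this is needed? Our proofs of both theorems use only the definition of treewidth and basic facts about minimum cuts.

### 1.1 Our Results

A class is *hereditary* if it is closed under induced subgraphs, and *union-closed* if it is closed under disjoint unions. The proofs in [GLLMW19] rely on union-closure when they combine the solutions of different pieces. We state it explicitly. Appendix A shows that both theorems fail without it, unless P = NP.

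#### 1.1.1 Vertex Deletion Problems

An instance of $k$-Subset Vertex Separator is a graph with a set $R$ of terminals. The goal is to delete as few vertices as possible so that no component keeps more than $k$ terminals. An *$(\alpha,\beta)$-bicriteria algorithm* deletes at most $\alpha$ times the optimum and leaves at most $\beta k$ terminals per component.

**Theorem 1** (Theorem 1 of [GLLMW19])**.** *Let $\mathcal H$ be a hereditary, union-closed class of treewidth at most $t-1$. Assume we have*

*(a) an exact algorithm for $\mathcal H$-Vertex Deletion with running time $f(n,\mathsf{OPT})$, and*

*(b) an $(\alpha(k),\beta)$-bicriteria algorithm for $k$-Subset Vertex Separator with running time $g(n,k)$.*

*Then for every integer $k>2t\alpha(k)$, $\mathcal H$-Vertex Deletion can be approximated within*
$$\frac{\alpha(k)+1}{1-2t\alpha(k)/k}$$
*in time $O\big((f(n,\beta k)+g(n,k))\log n\big)$. The ratio is at most $2\alpha(t)$ whenever*
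$$k\ge 12\,t\alpha(t)\qquad\text{and}\qquad \alpha(k)+1\le \tfrac32\alpha(t).\tag{$*$}$$

Taking $\beta=O(1)$ and $k=\lceil 12t\alpha(t)\rceil$ gives the original ratio and running time. For this $k$, condition $(*)$ holds for all large $t$ when $\alpha(k)=c\log k$, and for all $t$ when $\alpha\ge2$ is constant.

The printed statement in [GLLMW19] assumes only $\alpha(k)=O(\log k)$. Its proof, however, ends by requiring $\alpha(k)+1\le\frac65\alpha(t)$ and $t\alpha(k)/k\le\frac3{20}$. It obtains these by taking $t$ large and using $\alpha(xy)\le\alpha(x)+\alpha(y)$. Under the same two inequalities our ratio is at most $\frac{12}{7}\alpha(t)$, so Theorem 1 covers every case that proof covers. Neither proof gives the exact constant $2\alpha(t)$ for every $t$ and an arbitrary function $\alpha$.

#### 1.1.2 Edge Deletion Problems

Let $\Delta\ge1$ be the maximum degree of $G$.

**Theorem 2** (Theorem 5 of [GLLMW19])**.** *Let $\mathcal H$ be a subgraph-closed, union-closed class of treewidth at most $t-1$. Assume that $\mathcal H$-Edge Deletion has an exact algorithm with running time $f(n,\mathsf{OPT})$. Let $0<\varepsilon\le1$ and $k=\lceil 64t\Delta/\varepsilon\rceil$. Then $\mathcal H$-Edge Deletion can be approximated within $3+\varepsilon$ in time*
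$$O\Big(\big(\min\{k,n\}^{O(k)}n^{O(1)}+f(n,k)\big)\log n\Big).$$

The first term is within both original bounds, $2^{O(t^2\Delta^3/\varepsilon^3)}n^{O(1)}$ and $n^{O(t\Delta/\varepsilon)}$, and improves the former. The original statement has $f(n,t\Delta/\varepsilon)$, for which its proof gives ratio $3+O(\varepsilon)$. This agrees with ours after rescaling $\varepsilon$.

### 1.2 Techniques

**Vertex deletion.** The algorithm and Lemma 3 come from [GLLMW19]. That argument was already short, and our gain here is limited to the analysis. We observe that one round turns a solution of size at most $2M$ into one of size at most $M$, for every $M$ at or above the target size. This replaces the threshold computation and the tuning of an auxiliary parameter. It also gives an explicit ratio for every $t$, and it serves both theorems at once.

**Edge deletion.** The larger simplification is here. We maintain a cut $Y$ and try to shrink it by making a vertex set $C$ into a new part. This move and its factor-two analysis appear in [GLLMW19, Section 4.1]. The difficulty is to find an improving move quickly. We add two observations.

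1. It suffices to consider sets $C$ that touch few edges of the current solution *and few edges of $Y$ itself*. An improving set of this kind automatically has a small boundary, so canonical solutions are unnecessary.
2. A superset of $C$ whose boundary is no larger is at least as good a move. Important cuts can therefore be used directly as moves, so the gadget reduction and metric labeling are unnecessary.

### 1.3 Related Work

Lee [Lee19] separated a feasible solution and solved the pieces exactly in his algorithm for $k$-Path Transversal. Separator lemmas like Lemma 3 appear earlier in Fomin et al. [FLRS11]. The survey [FKLM20] presents the vertex argument of [GLLMW19], and Włodarczyk [Wło25] treats vertex weights by a different method.

Lemma 6 is a simple form of the enumeration of important cuts due to Marx [Mar06] and Chen, Liu and Lu [CLL09]. We prove it for completeness. Lokshtanov and Marx [LM13] use important cuts to find clusters with small boundary. Counting terminals by joining them to an extra sink is taken from [GLLMW19, Section 4.3].

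## 2 Preliminaries

The input is a simple graph $G=(V,E)$ on $n$ vertices. For $C\subseteq V$, let $E(C)$ be the set of edges with both ends in $C$, and let $\partial C$ be the set of edges with exactly one end in $C$. We call $C$ *connected* if $G[C]$ is connected. Vertex weights are nonnegative integers, and $w(C)=\sum_{v\in C}w(v)$.

**Solutions.** A *solution* is a set $R$ of vertices or edges, according to the problem, with $G\setminus R\in\mathcal H$. We fix an optimal solution $S^*$, of size $\mathsf{OPT}$. We assume that $\mathcal H$ contains a nonempty graph, so deleting all vertices, or all edges, is a solution.

**Running times.** As usual, $f(n,p)/n$ is nondecreasing in both arguments. Hence all components of a graph, each with optimum at most $p$, can be solved in total time $f(n,p)$. Time bounds for separator procedures are at least the size of the input.

**Treewidth.** A *tree decomposition* of a graph $F$ assigns a bag $B_x\subseteq V(F)$ to each node $x$ of a tree. Each edge must lie in some bag, and the bags containing any given vertex must form a nonempty subtree. The graph has treewidth at most $t-1$ if all bags can be chosen of size at most $t$.

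Root the tree, and let $V_x$ be the union of the bags at $x$ and below. The nodes whose bags meet a connected subgraph of $F\setminus B_x$ form a subtree avoiding $x$. Such a subgraph therefore lies in $V_y$ for some child $y$ of $x$, or is disjoint from $V_x$.

## 3 Vertex Deletion

The next two lemmas are used for both problems. The first is Lemma 10 of [GLLMW19], with weights.

**Lemma 3.** *Let $F$ have treewidth at most $t-1$ and vertex weights $w$ of total $W$, and let $k\ge1$. There is a set $X$ of at most $tW/k$ vertices such that every component of $F\setminus X$ has weight at most $k$.*

*Proof.* Use induction on $|V(F)|$. If $W\le k$, take $X=\emptyset$. Otherwise let $x$ be a lowest node with $w(V_x)>k$. Induction gives a set $X'$ for $F\setminus V_x$ with $|X'|\le t(W-k)/k$. Put $X=X'\cup B_x$, so that $|X|\le tW/k$. A component of $F\setminus X$ lies in $V_y$ for a child $y$ of $x$, or in a component of $F\setminus(V_x\cup X')$. In either case its weight is at most $k$. ∎

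**Lemma 4** (Halving)**.** *Consider either deletion problem, with $\mathcal H$ and $f$ as in the corresponding theorem, and let $0\le\delta<1/2$. Suppose that from any solution $R$ we can compute, in time $\tau$, a set $Y$ of vertices (respectively edges) such that*

1. *every component of $G\setminus Y$ contains at most $K$ elements of $R$, and*
2. *$|Y|\le a\cdot\mathsf{OPT}+\delta|R|$.*

*Then the problem can be approximated within $\rho=(a+1)/(1-2\delta)$ in time $O\big((\tau+f(n,K))\log n\big)$.*

*Proof.* Every solution for $G$ restricts to a solution for each component of $G\setminus Y$. Restricting $R$ shows that each component has optimum at most $K$. Restricting $S^*$ shows that these optima sum to at most $\mathsf{OPT}$.

In one round we compute $Y$, solve all components exactly, and let $R'$ be $Y$ together with their solutions. By union-closure, $R'$ is a solution. If $M\ge\rho\cdot\mathsf{OPT}$ and $|R|\le2M$, then
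$$|R'|\le(a+1)\mathsf{OPT}+\delta|R|\le(1-2\delta)M+2\delta M=M.$$

Start by deleting everything. After $i$ rounds the solution has size at most $\max\{\rho\cdot\mathsf{OPT},\,n^2/2^i\}$. For $i=\lfloor2\log_2n\rfloor+1$ the second term is below $1$. Since the size is an integer, it is then at most $\rho\cdot\mathsf{OPT}$. ∎

*Proof of Theorem 1.* Given a solution $R$, apply Lemma 3 to $G\setminus S^*$, with weight $1$ on the vertices of $R$ and $0$ elsewhere. Then $S^*\cup X$ is feasible for $k$-Subset Vertex Separator on $(G,R)$ and has size at most $\mathsf{OPT}+t|R|/k$. Algorithm (b) therefore satisfies Lemma 4 with
$$a=\alpha(k),\qquad \delta=t\alpha(k)/k,\qquad K=\beta k.$$
Under $(*)$ we have $2\delta\le\frac14$, so $\rho\le\frac32\alpha(t)\big/\frac34=2\alpha(t)$. ∎

Lee [Lee19] gives a polynomial-time $(O(\log k),2)$-bicriteria algorithm for $k$-Subset Vertex Separator. With it, we can choose $k=O(t\log t)$ satisfying $k\ge4t\alpha(k)$ and obtain the following.

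**Corollary 5.** *For $t\ge2$, and with $\mathcal H$ and $f$ as in Theorem 1, $\mathcal H$-Vertex Deletion has an $O(\log t)$-approximation in time $O\big(f(n,O(t\log t))\log n\big)+n^{O(1)}$.*

## 4 Edge Deletion

We now construct the procedure that Lemma 4 requires for edges. Section 4.1 lists the candidate moves, and Section 4.2 analyzes the local search.

### 4.1 Candidate Sets

Given weights $w$, put $\varphi(C)=|\partial C|+w(C)$. This is the cut function of $G$ after each vertex $v$ is joined to a new sink by an edge of capacity $w(v)$. In particular, it is submodular:
$$\varphi(A\cup B)+\varphi(A\cap B)\le\varphi(A)+\varphi(B).$$
For nonempty $A\subseteq V$, let $\overline A$ be the largest set that minimizes $\varphi$ among the supersets of $A$ in $V$. One maximum flow computation finds $\overline A$.

**Lemma 6.** *For an integer $p\ge2$, we can list in time $\min\{p,n\}^{O(p)}n^{O(1)}$ a family $\mathcal D$ of sets $D\subseteq V$, each with $\varphi(D)\le p$, that has the following property. Every connected set $C$ with $\varphi(C)\le p$ is contained in some $D\in\mathcal D$ with $|\partial D|\le|\partial C|$.*

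*Proof.* Grow a search tree from the root $\emptyset$. The children of a node $D$ are the sets $\overline{D\cup\{u\}}$ whose $\varphi$-value is at most $p$. At the root, $u$ ranges over $V$. At every other node, $u$ ranges over the neighbors of $D$ outside $D$. Let $\mathcal D$ be the family of all nodes.

A node other than the root has at most $\min\{p,n\}$ children. Each child has strictly larger $\varphi$-value, because the node was chosen as a largest minimizer. The depth is therefore at most $p+1$, which gives the running time.

Given $C$, we walk down from the root, maintaining that $\varphi(C\cup D)\le\varphi(C)$ and that $D$ is empty or meets $C$. While $C\not\subseteq D$, the connectivity of $C$ provides an eligible vertex $u\in C\setminus D$. Put $D'=\overline{D\cup\{u\}}$ and $U=C\cup D$. Both $U$ and $U\cap D'$ contain $D\cup\{u\}$, so
$$\varphi(D')\le\varphi(U)\le p\qquad\text{and}\qquad\varphi(D')\le\varphi(U\cap D').$$
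Thus $D'$ is a child of $D$ that meets $C$. By submodularity,
$$\varphi(C\cup D')=\varphi(U\cup D')\le\varphi(U)+\varphi(D')-\varphi(U\cap D')\le\varphi(C),$$
so we may move to $D'$.

The walk ends at a node $D\supseteq C$ with $\varphi(D)\le\varphi(C)$. Since $w(D)\ge w(C)$, it follows that $|\partial D|\le|\partial C|$. ∎

### 4.2 $\mathcal H$-Edge Deletion

For $Y\subseteq E$ and $C\subseteq V$, let $Y_C=(Y\setminus E(C))\cup\partial C$ be the result of making $C$ a new part. Then
$$|Y_C|=|Y\cap E(V\setminus C)|+|\partial C|.\tag{1}$$

*Proof of Theorem 2.* Given a solution $R$, start from $Y=R$ and repeat the following step.

> Let $w(v)$ be the number of edges of $R\cup Y$ at $v$. Compute $\mathcal D$ by Lemma 6 with $p=2k$. If some $D\in\mathcal D$ has $|Y_D|<|Y|$, replace $Y$ by $Y_D$. Otherwise stop.

There are at most $|R|$ replacements, so this takes time $\min\{k,n\}^{O(k)}n^{O(1)}$. We verify the two conditions of Lemma 4.

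*Each component of $G\setminus Y$ contains at most $k$ edges of $R$.* Initially it contains none. After a replacement, a component inside $D$ contains at most $w(D)/2\le k$ edges of $R$. Every other component is a subgraph of a previous component.

*The final set $Y$ is small.* We claim that, for the final weights, every connected set $C$ with $w(C)\le k$ satisfies
$$|Y\cap E(C)|\le|\partial C\setminus Y|.\tag{2}$$
Suppose not. Then $|Y_C|<|Y|$ and
$$|\partial C|<|\partial C\cap Y|+|Y\cap E(C)|\le w(C).$$
Hence $\varphi(C)\le2k$, and Lemma 6 gives $D\in\mathcal D$ with $C\subseteq D$ and $|\partial D|\le|\partial C|$. By (1), $|Y_D|\le|Y_C|<|Y|$, so the search would not have stopped.

The total weight is $2|R\cup Y|\le4|R|$. Applying Lemma 3 to $G\setminus S^*$ therefore gives a set $X$ of at most $4t|R|/k$ vertices. Delete from $G\setminus S^*$ all edges incident to $X$. The resulting components partition $V$ into connected sets of weight at most $k$, since each vertex of $X$ becomes a singleton of weight at most $\Delta\le k$.

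Let $P$ be the set of edges of $G$ between different parts, so that $|P|\le\mathsf{OPT}+\Delta|X|$. Summing (2) over the parts gives $|Y\setminus P|\le2|P\setminus Y|$. Consequently
$$|Y|\le2|P|\le2\,\mathsf{OPT}+\frac{8t\Delta}{k}|R|\le2\,\mathsf{OPT}+\frac{\varepsilon}{8}|R|.$$

Lemma 4 now applies with $a=2$, $\delta=\varepsilon/8$ and $K=k$. It gives the stated running time and the ratio $3/(1-\varepsilon/4)\le3+\varepsilon$. ∎

## A Necessity of Union-Closure

The proofs above do not use this appendix. It relies on the theorem of [DGKR05] that, for every $d\ge3$ and $1\le\rho<d-1$, vertex cover in $d$-uniform hypergraphs is NP-hard to approximate within $\rho$.

**Proposition 7.** *For every $\rho\ge1$ there is a subgraph-closed class $\mathcal H$ of treewidth at most $2$, recognizable in polynomial time, for which both deletion problems are NP-hard to approximate within $\rho$. This holds even on inputs of maximum degree $2$.*

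*Proof.* Fix an integer $d>\rho+1$. List the sets of positive integers of size $1$ or $d$ by their largest element, breaking ties lexicographically. Let $\ell(e)$ be the position of $e$ in this list plus $2$.

Let $\mathcal H$ consist of the graphs of maximum degree at most $2$ in which, for every $d$-set $e$, at least one of the cycle lengths $\ell(e)$ and $\ell(\{v\})$, $v\in e$, is absent. This class is subgraph-closed and has treewidth at most $2$. Membership is decidable in polynomial time, since only the first $n$ sets in the list matter.

Given a $d$-uniform hypergraph on $\{1,\dots,N\}$, let $G$ be a disjoint union of cycles: one of length $\ell(\{v\})$ for each vertex $v$, and one of length $\ell(e)$ for each hyperedge $e$. The graph $G$ has $N^{O(d)}$ vertices.

A vertex cover gives a solution of the same size, by breaking the cycles of its vertices. Conversely, a solution gives a vertex cover that is no larger. Take $v$ for each broken cycle of length $\ell(\{v\})$, and any vertex of $e$ for each broken cycle of a hyperedge $e$. ∎

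For these classes, exhaustive search is an exact algorithm with $f(n,p)=n^{O(p+1)}$. Without union-closure, Theorem 1 combined with Lee's algorithm would therefore give a polynomial-time approximation whose ratio does not depend on $\rho$, and so would Theorem 2. By Proposition 7, either conclusion implies P = NP.
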